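\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\Mat}{\mathrm{Mat}_2}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cb}{\mathbb{C}_p^{\flat}}
\newcommand{\Witt}{\mathbb{W}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Bmax}{B_{\mathrm{max}}^{+}}
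\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\Bst}{B_{\mathrm{st}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\bV}{\mathbf{V}}

\title{Reductions of semi-stable representations using\\ Pad\'e approximants of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chitrao and Ghate describing the mod $p$ reduction of the semi-stable representation $V_{k,\cL}$, with its unramified constants, for all weights $3 \le k \le p+1$ and all $\cL$. We use Hermite interpolation and the contraction principle to construct a lattice in $V_{k,\cL}$ from a $2\times 2$ matrix of polynomials. The reduction is read off from the leading coefficients of this matrix. No Local Langlands Correspondence is needed, and the proof also covers $p=3$.
\end{abstract}

\section{Introduction}

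Let $p$ be an odd prime, and let $E$ be a finite extension of $\Qp$ in which a square root of $p$ has been fixed. For $k\ge 3$ and $\cL\in E$, let $V_{k,\cL}$ be the two-dimensional semi-stable representation of $G_{\Qp}=\mathrm{Gal}(\br{\mathbb Q}_p/\Qp)$ with Hodge--Tate weights $(0,k-1)$ and $\cL$-invariant $\cL$. Its definition is recalled in Section~\ref{sec:lattices}. Chitrao and Ghate \cite[Theorem 1.1]{CG} found its semi-simplified reduction $\br V_{k,\cL}$ for $k\le p+1$ and $p\ge 5$ by reducing the associated $\GL_2(\Qp)$-Banach space. The purpose of this paper is to prove their theorem directly from the definition of $V_{k,\cL}$.

Put $r=k-2$. Let $v_-=\lceil r/2\rceil-1$ and $v_+=\lfloor r/2\rfloor+1$ be the nearest integers strictly below and strictly above $r/2$. Write $H_l=1+\frac12+\dots+\frac1l$, with $H_0=0$, and set
\[
H_\pm=H_{v_\pm},\qquad \nu=v_p(\cL-H_--H_+).
\]
For $0\le i\le \lceil r/2\rceil$, define
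\[
c_i=(-1)^i\, i\binom{r+1-i}{i}\,p^{r/2-i}\,(\cL-H_--H_+).
\]
We denote the mod $p$ cyclotomic character by $\omega$, the fundamental character of level $2$ by $\omega_2$, and the unramified character with value $\lambda$ at geometric Frobenius by $\mu_\lambda$. If $p+1\nmid c$, then $\ind(\omega_2^c)$ is the irreducible representation of $G_{\Qp}$ with determinant $\omega^c$ whose restriction to inertia is $\omega_2^c\oplus\omega_2^{pc}$.

\begin{theorem}[Chitrao--Ghate for $p\ge5$]\label{thm:main}
Let $p$ be odd and $3\le k\le p+1$. Then
\[
\br V_{k,\cL}\simeq
\begin{cases}
\ind\big(\omega_2^{r+1+(i-1)(p-1)}\big), & \text{if } (i-1)-r/2<\nu<i-r/2,\\[2pt]
\mu_{\lambda_i}\omega^{r+1-i}\oplus\mu_{\lambda_i^{-1}}\omega^{i}, & \text{if } \nu=i-r/2,
\end{cases}
\]
for $1\le i\le \lfloor r/2\rfloor+1$, where
\[
\lambda_i=\br{c_i}\quad\text{if } i<\frac{r+1}{2},\qquad\qquad
\lambda_i+\lambda_i^{-1}=\br{c_i}\quad\text{if } i=\frac{r+1}{2}.
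\]
The conditions at the two ends are to be read as follows. The interval for $i=1$ is $\nu<1-r/2$. For odd $r$, the last point $\nu=1/2$ stands for $\nu\ge 1/2$. For even $r$, the last interval is $\nu>0$ and the point $\nu=1$ is omitted.
\end{theorem}

The proof relates to earlier work as follows.
\begin{enumerate}
\item The only other proof of the full statement that we know is that of \cite{CG}, surveyed in \cite{Gha}. It rests on the $p$-adic and mod $p$ Local Langlands Correspondences and their compatibility, followed by long congruence computations and several binomial identities. Apart from standard facts on period rings, we use only the Colmez--Fontaine theorem, which is part of the definition of $V_{k,\cL}$, and Lang's theorem. The constants $c_i$ come from differentiating one product of linear factors (Lemma~\ref{lem:leading}).

\item Weights $k\le p-1$ were studied with strongly divisible modules by Breuil--M\'ezard \cite{BM} for even $k$, and by Guerberoff--Park \cite{GP} and Lee--Park \cite{LP} for odd $k$. Pad\'e approximants of the logarithm already occur in the work of Han--Park \cite{HP}, who construct strongly divisible modules in the same range. We only look for a lattice stable under a subgroup $G_\infty\subset G_{\Qp}$. This suffices for the semi-simplification, and the weights $p$ and $p+1$ then need no separate treatment.

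\item The closest method is that of Bergdall--Levin--Liu \cite{BLL}, which builds on \cite{BL}. They compute a Kisin module by a row reduction algorithm when $k \geq 4$ and $v_p(\cL)<2-k/2-v_p((k-2)!)$. For $k\le p+1$, this is the first interval of the theorem. Our polynomial matrix is also the Frobenius of a Kisin module, but we obtain it as a fixed point, and for every $\cL$.

\item Proposition~\ref{prop:lattice} and the infinite product in Lemma~\ref{lem:product} are explicit forms of constructions of Fontaine \cite{Fon} and Kisin \cite{Kis}. The idea of bounding the degrees of a Frobenius matrix, and of viewing the condition from $p$-adic Hodge theory as a small perturbation of an algebraic one, is taken from Le--Le~Hung--Levin--Morra \cite{LLLM}.
\end{enumerate}
The proof also gives some reductions in weights up to $2p-1$; see Remark~\ref{rem:higher}.

\section{Notation}
\begin{itemize}
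\item $\cO$ is the ring of integers of $E$, $\pi$ is a uniformizer and $\F$ is the residue field. Since the theorem concerns representations over $\br{\F}_p$, we enlarge $E$ whenever convenient.
\item $h=k-1=r+1$.
\item $R=\cO\langle x\rangle$ is the ring of power series over $\cO$ whose coefficients tend to $0$. We view it inside $E[[x-1]]$ by Taylor expansion. The series $\log x\in E[[x-1]]$ is the usual one.
\item $\varphi$ is the continuous $\cO$-algebra endomorphism of $R$ with $\varphi(x)=p^{p-1}x^p$.
\item $u=-px$, so that $\varphi(u)=u^p$. For a matrix over $\cO[u]$, a bar denotes its image over $\F[u]$.
\item $v_p$ of a matrix over $R[1/p]$ is the least valuation of a coefficient of an entry.
\item A map $F$ is a \emph{contraction} if there is a $\gamma>0$ with $v_p(F(X)-F(X'))\ge v_p(X-X')+\gamma$ for all $X,X'$.
\item $\Cb$ is the tilt of $\mathbb C_p$, $\Witt$ denotes Witt vectors, and $\Ainf=\Witt(\cO_{\Cb})$. Frobenius and Galois actions are extended linearly to the coefficients $\cO$, $E$ and $\F$.
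\item $p^\flat=(p,p^{1/p},p^{1/p^2},\dots)\in\Cb$, and $G_\infty\subset G_{\Qp}$ is its stabilizer.
\end{itemize}

\section{Overview}\label{sec:overview}

The position of $\nu$ is recorded by the integers
\[
m=\min\big\{\lceil r/2\rceil,\ \max\{0,\lfloor \nu+r/2\rfloor\}\big\},\qquad n=h-m,
\]
where $m=\lceil r/2\rceil$ if $\nu=\infty$. Thus $0\le m\le n$. There are two cases.
\begin{itemize}
\item \textbf{Case I}: $m<r/2$. Then $\nu<m+1-r/2\le 1/2$, and $\nu$ lies to the left of the last point of the theorem.
\item \textbf{Case II}: $m=\lceil r/2\rceil$. Then $\nu\ge0$ if $r$ is even, and $\nu\ge1/2$ if $r$ is odd.
\end{itemize}
The proof has four steps.
\begin{enumerate}
\item In Section~\ref{sec:lattices}, we show that a polynomial matrix $Y$ yields a $G_\infty$-stable lattice if it satisfies a congruence modulo $(x-1)^h$ and an integrality condition.
\item To first approximation, the congruence says that the rows of $Y$ are Pad\'e approximants of $\log x$. In Section~\ref{sec:log}, we find such approximants of degrees at most $(n,m)$ and compute their leading coefficients.
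\item In Section~\ref{sec:fixed}, we correct this approximation to an exact solution.
\item In Section~\ref{sec:analysis}, we check integrality and compute the reduction from the leading coefficients.
\end{enumerate}
The theorem is deduced in Section~\ref{sec:proof}.

A rescaling lets us treat very negative $\nu$ along with the rest. Set $\nu'=\max\{\nu,\ 3/4-r/2\}$. If $\nu'=\nu$, let $\sigma=1$. Otherwise choose $\sigma\in\cO$ with $v_p(\sigma)=\nu'-\nu$. Note that $\sigma=1$ whenever $m\ge1$, and that
\begin{equation}\label{eq:caseI}
0\le \nu'+r/2-m<1\quad\text{and}\quad \nu'<1/2\qquad\text{in Case I}.
\end{equation}
Finally, put $\kappa=p-2+2\min\{0,\nu'\}$. The hypothesis $k\le p+1$ will be used only through the inequalities
\begin{equation}\label{eq:bounds}
n\le p,\qquad n\le p-1\ \text{ if } m\ge1,\qquad \kappa\ge 1/2.
\end{equation}
The last one holds because $\kappa\ge\min\{p-2,\ p-r-1/2\}$. By the first two, every harmonic sum used below, including $H_\pm$, has index less than $p$ and so lies in $\Zp$.

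\section{Lattices in $V_{k,\cL}$}\label{sec:lattices}

This section recalls the definition of $V_{k,\cL}$, gives a criterion for producing lattices in it, and identifies the mod $p$ representations that will arise.

\subsection{Period rings and the definition of $V_{k,\cL}$}

Identify $x$ with $[p^\flat]/p$, so that $u=-[p^\flat]\in\Ainf$ and $x-1$ is a uniformizer of $\BdR^+$. Let $\Bmax$ be the ring obtained by inverting $p$ in the $p$-adic completion of $\Ainf[x]$. By \cite[III.2]{Col}, we have
\[
\varphi(\Bmax)\subset \Bcris^+\subset \Bmax\subset \BdR^+.
\]
We get a $\varphi$-equivariant map $R\to \Bmax\otimes_{\Qp}E$ whose image is fixed by $G_\infty$. The induced map to $\BdR^+\otimes E$ is Taylor expansion at $x=1$, since $R=\cO[x]+(x-1)^lR$ for all $l$.

We have $\Bst=\Bcris[\log[p^\flat]]$. The element $\log[p^\flat]$ is fixed by $G_\infty$, maps to $\log x$ in $\BdR^+$, and satisfies\footnote{These conventions normalize $\cL$ as in \cite{BM} and \cite{CG}. The opposite sign for $N$, which is also in use, would replace $\cL$ by $-\cL$.}
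\[
\varphi(\log[p^\flat])=p\log[p^\flat],\qquad N(\log[p^\flat])=1.
\]

Let $D=Ee_1\oplus Ee_2$ be the filtered $(\varphi,N)$-module with
\[
\varphi e_1=p^{r/2+1}e_1,\quad \varphi e_2=p^{r/2}e_2,\quad Ne_1=e_2,\quad Ne_2=0,
\]
and with $\Fil^0=D$, $\Fil^1=\dots=\Fil^h=E(e_1+\cL e_2)$ and $\Fil^{h+1}=0$. By definition, $V_{k,\cL}$ is the space of $E$-linear maps $D\to \Bst\otimes_{\Qp}E$ that respect $\varphi$, $N$ and the filtrations. Since $D$ is weakly admissible, $V_{k,\cL}$ has dimension $2$ and $D_{\mathrm{st}}(V_{k,\cL}^*)=D$, by \cite{CF}.

We work in the basis $g_1=e_1+\cL e_2$, $g_2=\sigma^{-1}e_2$. Then $\Fil^h=Eg_1$ and $Ng_1=\sigma g_2$, and $(\varphi g_1,\varphi g_2)=(g_1,g_2)\Phi$, where
\[
\Phi=p^{r/2}\begin{pmatrix}p&0\\ L&1\end{pmatrix},\qquad L=(1-p)\sigma\cL .
\]
Note that $\det\Phi=p^h$ and $v_p(L)\ge\min\{0,\nu'\}$. We also set
\[
\ell=\begin{pmatrix}1\\ \sigma\log x\end{pmatrix}\in E[[x-1]]^2 .
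\]

\subsection{From matrices to lattices}

We use Lang's theorem for the algebraically closed field $\Cb$ in the following form \cite[A.1.2]{Fon}. If $\Lambda$ is a finitely generated $\Witt(\Cb)$-module with a bijective $\varphi$-semilinear endomorphism, and $\Lambda_0$ is the set of fixed vectors, then $\Witt(\Cb)\otimes_{\Zp}\Lambda_0=\Lambda$. In particular, $\Lambda\mapsto\Lambda_0$ is exact. So for $\br A\in\GL_2(\F((u)))$, the space of row vectors
\[
\bV(\br A)=\{z\in(\Cb\otimes_{\Fp}\F)^2 : \varphi(z)=z\br A\}
\]
is a two-dimensional representation of $G_\infty$ over $\F$.

\begin{proposition}\label{prop:lattice}
Suppose that $Y\in\Mat(E[x])$, $Z\in\Mat(R)$ and $P\in\GL_2(E)$ satisfy
\begin{enumerate}
\item[(a)] $Z\Phi=Y\Phi\,\varphi(Z)$ and $\det Z\ne0$,
\item[(b)] $Z\ell\equiv0\bmod (x-1)^h$,
\item[(c)] $A:=P^{-1}Y\Phi P$ lies in $\Mat(\cO[u])$, and $\det\br A\neq0$.
\end{enumerate}
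Then $V_{k,\cL}$ contains a $G_\infty$-stable lattice $T$ with $T/\pi T\simeq\bV(\br A)$.
\end{proposition}

\begin{proof}
By (c), $A$ is invertible over $\Witt(\Cb)\otimes_{\Zp}\cO$. Lang's theorem, applied to $z\mapsto\varphi(z)A^{-1}$, shows that
\[
T=\{z\in(\Witt(\Cb)\otimes_{\Zp}\cO)^2:\varphi(z)=zA\}
\]
is free of rank $2$ over $\cO$ and that $T/\pi T=\bV(\br A)$.

We claim that $T\subset(\Ainf\otimes\cO)^2$. Using a $\Zp$-basis of $\cO$, view $z$ as a vector over $\Witt(\Cb)$ and $A$ as a matrix over $\Ainf$. Assume only that $\varphi(z)-zA$ has entries in $\Ainf$. The largest absolute value $\rho$ of an entry of $z\bmod p$ satisfies $\rho^p\le\max\{\rho,1\}$, so $\rho\le1$. Hence $z=z_0+pz_1$, where $z_0$ has entries in $\Ainf$. Since $\Ainf\cap p\Witt(\Cb)=p\Ainf$, the vector $z_1$ satisfies the same assumption as $z$. Iterating proves the claim.

For $z\in T$ we may therefore form $y=(y_1,y_2)=zP^{-1}Z\in(\Bmax\otimes E)^2$. By (a),
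\[
\varphi(y)=zAP^{-1}\varphi(Z)=zP^{-1}Y\Phi\,\varphi(Z)=y\Phi .
\]
In particular, $y=\varphi(y)\Phi^{-1}$ has entries in $\Bcris^+\otimes E$. Define $f_z:D\to\Bst\otimes E$ by
\[
f_z(g_1)=y_1+\sigma\log[p^\flat]\,y_2,\qquad f_z(g_2)=y_2 .
\]
This map commutes with $N$, and it commutes with $\varphi$ because $\varphi(y)=y\Phi$. Its values lie in $\BdR^+\otimes E$, where $f_z(g_1)=zP^{-1}Z\ell$ belongs to $\Fil^h$ by (b). So $f_z\in V_{k,\cL}$.

The map $z\mapsto f_z$ is $\cO$-linear and $G_\infty$-equivariant. It is injective because $\det Z$ is a non-zero element of $E[[x-1]]$, and hence a unit in $\BdR\otimes E$. As $V_{k,\cL}$ has dimension $2$, the image is a lattice.
\end{proof}

\subsection{Some mod $p$ representations}

The fields $\Qp(p^{1/p^l})$ are totally ramified of $p$-power degree, so $G_\infty$ surjects onto the tame quotient of $G_{\Qp}$. Semi-simple mod $p$ representations of $G_{\Qp}$ factor through this quotient. They therefore remain semi-simple on $G_\infty$ and are determined by their restrictions to $G_\infty$.

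\begin{lemma}\label{lem:modp}
Let $\br A=\diag(u^n,u^m)\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\F)$. If $m=0$, assume that $a=d=0$. Then the semi-simplification of $\bV(\br A)$ is the restriction to $G_\infty$ of
\begin{enumerate}
\item $\mu_\lambda\omega^n\oplus\mu_{\lambda^{-1}}\omega^m$ with $\lambda+\lambda^{-1}=a+d$, if $m=n$,
\item $\mu_d\,\omega^n\oplus\mu_{d^{-1}}\omega^m$, if $m<n$ and $d\ne0$,
\item $\ind(\omega_2^{n+pm})$, if $m<n$ and $d=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $u=-p^\flat$ of $\Cb$ is a system of $p$-power roots of $-p$. So $G_\infty$ acts on $u^{1/(p-1)}$ as it does on $(-p)^{1/(p-1)}$, namely by $\omega$. Likewise, its inertia subgroup acts on $u^{1/(p^2-1)}$ by $\omega_2$. For $\lambda\in\F^*$, the solutions of $\varphi(z)=\lambda u^lz$ are the products $z_0u^{l/(p-1)}$ with $z_0\in\br{\F}_p\otimes\F$ and $\varphi(z_0)=\lambda z_0$. Arithmetic Frobenius multiplies $z_0$ by $\lambda$. Thus
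\begin{equation}\label{eq:rankone}
\text{the equation }\varphi(z)=\lambda u^lz\ \text{ defines the character }\ \mu_{\lambda^{-1}}\omega^l .
\end{equation}
For $X\in\GL_2(\F((u)))$, the map $z\mapsto zX$ identifies $\bV(\br A)$ with $\bV(X^{-1}\br A\varphi(X))$. If $m=n$, a constant $X$ makes $\br A$ triangular, and part 1 follows from \eqref{eq:rankone}.

Suppose that $1\le m<n$, so that $n-m\le p-2$ by \eqref{eq:bounds}. We claim that adding $t(c,d)$ to the row $(a,b)$, for $t\in\F$, does not change $\bV(\br A)$. This operation replaces $\br A$ by $U\br A$, where $U=\left(\begin{smallmatrix}1&tu^{n-m}\\0&1\end{smallmatrix}\right)$. Since $pl-(n-m)>l$ for $l\ge1$, the map $X\mapsto U\br A\varphi(X)\br A^{-1}$ is a $u$-adic contraction of $1+u\Mat(\F[[u]])$. Its fixed point satisfies $X^{-1}U\br A\varphi(X)=\br A$, which proves the claim.

In part 2, we have $m\ge1$, so we may assume that $b=0$. Then $a=d^{-1}$ and \eqref{eq:rankone} applies.

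In part 3, we may assume that $a=0$, by the claim if $m\ge1$ and by hypothesis if $m=0$. After conjugating by a constant diagonal matrix, we have $c=1$ and $b=-1$. The equations become $\varphi(z_1)=u^mz_2$ and $\varphi(z_2)=-u^nz_1$, so
\[
\bV(\br A)\simeq\{z\in\Cb: z^{p^2}=-u^{n+pm}z\}\otimes_{\Fp}\F .
\]
Inertia acts on this space by $\omega_2^{n+pm}\oplus\omega_2^{p(n+pm)}$, and $p+1\nmid n+pm$ because $0<n-m\le p$. Since $\det\br A=u^{n+m}$, the determinant of $\bV(\br A)$ is $\omega^{n+m}=\omega^{n+pm}$ by \eqref{eq:rankone}. This proves part 3.
\end{proof}

\section{Pad\'e approximants of the logarithm}\label{sec:log}

We now solve the congruence (b) of Proposition~\ref{prop:lattice} with a polynomial matrix, ignoring (a) for the moment.

Write $Z\in\Mat(R)$ in columns as $Z=\sum_{l\ge0}(\mathbf a_l,\mathbf b_l)x^l$, with $\mathbf a_l,\mathbf b_l\in\cO^2$. Let $\partial=x\,d/dx$. For $f\in\cO[s]$, the values of $f(\partial)x^l$ and $f(\partial)(x^l\log x)$ at $x=1$ are $f(l)$ and $f'(l)$. Hence $Z\ell\equiv0\bmod(x-1)^h$ if and only if
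\begin{equation}\label{eq:pairing}
\sum_{l\ge0}\big(f(l)\,\mathbf a_l+\sigma f'(l)\,\mathbf b_l\big)=0\qquad\text{for all } f\in\cO[s]\text{ with }\deg f<h .
\end{equation}

Let $\cP$ be the $\cO$-module of matrices in $x\Mat(\cO[x])$ whose first column has degree at most $n$ and whose second column has degree at most $m$.

\begin{lemma}\label{lem:hermite}
For every $Z\in\Mat(R)$, there is a unique $\Pi(Z)\in\cP$ with $\Pi(Z)\ell\equiv Z\ell\bmod(x-1)^h$.
\end{lemma}

\begin{proof}
Recall that $\sigma=1$ if $m\ge1$. In view of \eqref{eq:pairing}, it suffices to show that the $h$ linear forms
\[
f(1),\dots,f(n),\ f'(1),\dots,f'(m)
\]
are a basis of the $\cO$-dual of the module of polynomials of degree less than $h$. This can be checked over $\F$, where $1,\dots,n$ are distinct since $n\le p$. A polynomial killed by all these forms has $n+m=h$ zeros counted with multiplicity, so it vanishes if its degree is less than $h$.
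\end{proof}

The map $\Pi$ is the identity on $\cP$. It is $\cO$-linear, so it does not decrease valuations. Set
\[
W_0=-\Pi(1)\in\cP .
\]
Then $(1+W_0)\ell\equiv0\bmod(x-1)^h$. The rows of $1+W_0$ are our Pad\'e approximants. The next lemma is the source of all the constants in the theorem.

\begin{lemma}\label{lem:leading}
Write $W_0=\sum_{l\ge1}(\mathbf a_l,\mathbf b_l)x^l$.
\begin{enumerate}
\item If $m<n$, then $\mathbf a_n$ is a unit multiple of $\begin{pmatrix}1\\-\sigma(H_m+H_{n-1})\end{pmatrix}$.
\item If $m\ge1$, then $\mathbf b_m=m\dbinom nm\begin{pmatrix}1\\-(H_{m-1}+H_n)\end{pmatrix}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z=1+W_0$, condition \eqref{eq:pairing} reads
\[
\begin{pmatrix}f(0)\\ \sigma f'(0)\end{pmatrix}+\sum_{l=1}^nf(l)\,\mathbf a_l+\sum_{l=1}^mf'(l)\,\mathbf b_l=0 .
\]
Let $f_j(s)=\prod_{l=1}^j(1-s/l)$, so that $f_j(0)=1$ and $f_j'(0)=-H_j$.

For part 1, take $f=f_mf_{n-1}$, which has degree $h-1$. The only term that survives in the two sums is $f(n)\mathbf a_n$. The number $f(n)$ is a product of units $(l-n)/l$ with $1\le l<n\le p$.

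For part 2, take $f=f_{m-1}f_n$. The only term that survives is $f'(m)\mathbf b_m$, and
\[
f'(m)=-\frac1m\prod_{l=1}^{m-1}\Big(\frac{l-m}{l}\Big)^2\prod_{l=m+1}^n\frac{l-m}{l}=-\frac1m\binom nm^{-1}.\qedhere
\]
\end{proof}

\section{Construction of the Frobenius matrix}\label{sec:fixed}

In this section, we perturb $1+W_0$ so that conditions (a) and (b) of Proposition~\ref{prop:lattice} hold together. Condition (a) alone can always be solved for $Z$.

\begin{lemma}\label{lem:product}
There is a map $Y\mapsto Z(Y)$ from $1+x\Mat(R)$ to itself such that $Y$ and $Z(Y)$ satisfy (a). Moreover, $v_p(Z(Y)-Y)\ge\kappa$, and $Y\mapsto Z(Y)-Y$ is a contraction.
\end{lemma}

\begin{proof}
Consider the ring endomorphism $\tau(X)=\Phi\varphi(X)\Phi^{-1}$ of $\Mat(R[1/p])$. On $x\Mat(R)$, the map $\varphi$ raises valuations by at least $p-1$. Conjugation by $\Phi$ lowers them by at most $1-2\min\{0,\nu'\}$. Hence
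\[
v_p(\tau(X))\ge v_p(X)+\kappa\qquad\text{for } X\in x\Mat(R).
\]
As $\kappa>0$, the product $Z(Y)=Y\,\tau(Y)\,\tau^2(Y)\cdots$ converges in $1+x\Mat(R)$, and $v_p(Z(Y)-Z(Y'))\ge v_p(Y-Y')$. We have $Z(Y)=Y\tau(Z(Y))$, and $\det Z(Y)$ has constant term $1$. This gives (a). The remaining claims follow from the formula $Z(Y)-Y=Y\,\tau(Z(Y)-1)$.
\end{proof}

Let $\cB=W_0+\sqrt p\,\cP$. For $W\in\cB$, let $\left(\begin{smallmatrix}\alpha\\ \alpha'\end{smallmatrix}\right)$ be the coefficient of $x^n$ in the first column of $W$. Define
\begin{equation}\label{eq:defY}
\epsilon=\begin{cases}\dfrac{p\alpha}{L\alpha+\alpha'}&\text{in Case I},\\[8pt] 0&\text{in Case II},\end{cases}
\qquad S=\begin{pmatrix}1&\epsilon\\0&1\end{pmatrix},\qquad Y=1+WS^{-1}.
\end{equation}
The role of $S$ is to cancel the top left entry of the matrix \eqref{eq:K} below, which would otherwise fail to be integral in Case I.

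\begin{lemma}\label{lem:epsilon}
In Case I, we have $v_p(L\alpha+\alpha')=\nu'$ for all $W\in\cB$. In both cases, $v_p(\epsilon)>1/2$, and $W\mapsto\epsilon$ is a contraction on $\cB$.
\end{lemma}

\begin{proof}
We may assume that we are in Case I. By Lemma~\ref{lem:leading} (1), $\alpha$ is a unit and
\[
L+\alpha'/\alpha\equiv\sigma\big((1-p)\cL-H_m-H_{n-1}\big)\mod\sqrt p .
\]
We check that $(1-p)\cL-H_m-H_{n-1}$ has valuation $\nu$. If $\nu<0$, this holds because $v_p(\cL)=\nu$. If $\nu\ge0$, then $m=(r-1)/2$, so $H_m+H_{n-1}=H_-+H_+$, while $v_p(p\cL)\ge1>\nu$.

So the right side of the congruence has valuation $\nu'$. Since $\nu'<1/2$, the left side does too. It follows that $\epsilon=p/(L+\alpha'/\alpha)$ has valuation $1-\nu'>1/2$, and that $W\mapsto\epsilon$ is a contraction with $\gamma=1-2\nu'$.
\end{proof}

\begin{proposition}\label{prop:fixed}
There is a $W\in\cB$ such that the matrices $Y$ of \eqref{eq:defY} and $Z=Z(Y)$ satisfy (a) and (b). Moreover, $\det Y=(1-x)^h$, and $W\equiv W_0\bmod p$ in Case II.
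\end{proposition}

\begin{proof}
For $W\in\cB$, put
\[
F(W)=Z(Y)-1-W=W(S^{-1}-1)+(Z(Y)-Y).
\]
By Lemma~\ref{lem:epsilon}, the first summand on the right has valuation at least $1/2$ and is a contraction in $W$. In particular, $W\mapsto Y$ does not increase distances. By Lemma~\ref{lem:product}, the second summand is then also a contraction in $W$, and it has valuation at least $\kappa\ge1/2$.

Therefore $W\mapsto W_0-\Pi(F(W))$ is a contraction from the complete space $\cB$ to itself. Let $W$ be its fixed point. Then
\[
\Pi(Z)=\Pi(1)+W+\Pi(F(W))=0,
\]
which is (b). In Case II, we have $S=1$ and $\kappa=p-2\ge1$, so $W-W_0=-\Pi(F(W))$ is divisible by $p$.

Multiplying (b) by the adjugate of $Z$ and taking the first entry shows that $(x-1)^h$ divides $\det Z$. By (a), $\det Z=\det Y\cdot\varphi(\det Z)$. The factor $\varphi(\det Z)$ lies in $1+pR$, so it does not vanish at $x=1$. Hence $(x-1)^h$ divides $\det Y$. But $\det Y=\det(S+W)$ has degree at most $n+m=h$ and constant term $1$. So $\det Y=(1-x)^h$.
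\end{proof}

\section{Analysis of the Frobenius matrix}\label{sec:analysis}

Fix $W$, $S$ and $Y$ as in Proposition~\ref{prop:fixed}. It remains to arrange condition (c). This section is devoted to the proof of the following result.

\begin{proposition}\label{prop:shape}
There is a $P\in\GL_2(E)$ such that $A=P^{-1}Y\Phi P$ lies in $\Mat(\cO[u])$ and
\[
\br A=\begin{pmatrix}u^n&0\\0&u^m\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\F),\qquad d=\br{c_m}.
\]
Moreover, $a=0$ unless $m=r/2$.
\end{proposition}

The columns of $YS=S+W$ have degrees at most $n$ and $m$. Let
\[
M=\begin{pmatrix}\alpha&\beta\\ \alpha'&\beta'\end{pmatrix}\in\Mat(\cO)
\]
consist of the coefficient of $x^n$ in the first column and the coefficient of $x^m$ in the second. Comparing coefficients of $x^h$ in $\det (YS)=(1-x)^h$ gives $\det M=(-1)^h$, so $M\in\GL_2(\cO)$. Since $(-p)^jx^l=(-p)^{j-l}u^l$, we have
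\[
\Delta:=M^{-1}\,YS\,\diag\big((-p)^n,(-p)^m\big)\ \in\ \diag(u^n,u^m)+p\,\Mat(\cO[u]).
\]
Thus $M^{-1}Y\Phi M=\Delta K$, where $K=\diag\big((-p)^{-n},(-p)^{-m}\big)S^{-1}\Phi M$ is a constant matrix of determinant $1$. Explicitly,
\begin{equation}\label{eq:K}
K=p^{r/2}\begin{pmatrix}(-p)^{-n}&0\\0&(-p)^{-m}\end{pmatrix}
\begin{pmatrix}p\alpha-\epsilon(L\alpha+\alpha')&p\beta-\epsilon(L\beta+\beta')\\ L\alpha+\alpha'&L\beta+\beta'\end{pmatrix}.
\end{equation}
We shall take $P=M\diag(1,t)$ with $-1<v_p(t)<1$. For such $t$, the conjugate of $\Delta$ by $\diag(1,t)$ lies in $\diag(u^n,u^m)+\pi\Mat(\cO[u])$. It is therefore enough to choose $t$ so that
\[
K_t:=\diag(1,t)^{-1}K\diag(1,t)=\begin{pmatrix}K_{11}&tK_{12}\\ t^{-1}K_{21}&K_{22}\end{pmatrix}
\]
is integral, and to compute its diagonal entries modulo $\pi$.

\subsection{To the left of the last point (Case I)}

Here $K_{11}=0$ by the definition of $\epsilon$. Take $t=K_{21}$. By Lemma~\ref{lem:epsilon} and \eqref{eq:caseI}, its valuation $r/2-m+\nu'$ lies in $[0,1)$. Since $\det K=1$, we get
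\[
K_t=\begin{pmatrix}0&-1\\1&K_{22}\end{pmatrix},\qquad K_{22}=(-1)^mp^{r/2-m}(L\beta+\beta').
\]
We have $p^{r/2-m}\in\pi\cO$. We also have $p^{r/2-m}L\in\cO$, by \eqref{eq:caseI} and the bound $v_p(L)\ge\min\{0,\nu'\}$. Finally, $\beta\equiv m\binom nm\bmod\pi$. This follows from Lemma~\ref{lem:leading} (2) if $m\ge1$, and from $\beta=\epsilon$ if $m=0$. So $K_{22}$ is integral and
\[
K_{22}\equiv(-1)^m\,m\binom nm\,p^{r/2-m}L\equiv c_m\mod\pi .
\]
For the last congruence, note that both sides vanish if $m=0$, and that $L=(1-p)\cL$ if $m\ge1$.

\subsection{From the last point onwards (Case II)}

Here $\epsilon=0$, $m\ge1$ and $L=(1-p)\cL\in\cO$. Take $t=p^{r/2-m}$, which is $1$ for even $r$ and $p^{-1/2}$ for odd $r$. Since $r/2+1-n=m-r/2$, formula \eqref{eq:K} gives
\[
K_t=\begin{pmatrix}(-1)^nt^{-1}\alpha&(-1)^n\beta\\ (-1)^m(L\alpha+\alpha')&(-1)^mt\,(L\beta+\beta')\end{pmatrix}.
\]
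The entries other than $K_{22}$ are integral, and $K_{11}\equiv0\bmod\pi$ if $r$ is odd. Now $m-1=v_-$ and $n=v_+$. Since $W\equiv W_0\bmod p$, Lemma~\ref{lem:leading} (2) yields
\[
L\beta+\beta'\equiv m\binom nm(\cL-H_--H_+)\mod p .
\]
Hence $K_{22}-c_m\in pt\,\cO\subset\pi\cO$. As $\nu\ge m-r/2$, both $c_m$ and $K_{22}$ are integral. This completes the proof of Proposition~\ref{prop:shape}. \qed

\section{Reduction mod $p$ of $V_{k,\cL}$}\label{sec:proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:fixed} and \ref{prop:shape} provide $Y$, $Z$ and $P$ satisfying the hypotheses of Proposition~\ref{prop:lattice}. The semi-simplified reduction of $V_{k,\cL}|_{G_\infty}$ does not depend on the lattice, so $\br V_{k,\cL}|_{G_\infty}$ is the semi-simplification of $\bV(\br A)$. If $m=0$, then $a=0$ and $d=\br{c_0}=0$. Thus Lemma~\ref{lem:modp} applies for every $m$, and it determines $\br V_{k,\cL}$ as a representation of $G_{\Qp}$.

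If $m\ge1$, then $m\binom nm$ is a unit by \eqref{eq:bounds}, so $v_p(c_m)=\nu+r/2-m$. Recalling that $n=r+1-m$, we find three possibilities.
\begin{enumerate}
\item Suppose that $m=(r+1)/2$, that is, $r$ is odd and $\nu\ge1/2$. Then $m=n$ and $a+d=\br{c_m}$. We obtain $\mu_\lambda\omega^{m}\oplus\mu_{\lambda^{-1}}\omega^m$ with $\lambda+\lambda^{-1}=\br{c_m}$. This is the reducible case of the theorem with $i=(r+1)/2$.

\item Suppose that $1\le m\le r/2$ and $\nu=m-r/2$. Then $m<n$ and $d=\br{c_m}\ne0$. We obtain $\mu_\lambda\omega^{r+1-m}\oplus\mu_{\lambda^{-1}}\omega^m$ with $\lambda=\br{c_m}$. This is the reducible case with $i=m$.

\item Otherwise $m<n$ and $d=0$. By the definition of $m$, the number $\nu$ lies in the open interval of index $i=m+1$, with the conventions of the theorem for the first and last intervals. We obtain $\ind(\omega_2^{n+pm})$, and $n+pm=r+1+(i-1)(p-1)$. \qedhere
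\end{enumerate}
\end{proof}

\begin{remark}\label{rem:higher}
The conclusion of Theorem~\ref{thm:main} also holds for $p+2\le k\le 2p-1$, provided that $\nu\ge k/2+1-p$. Indeed, these conditions give $m\ge k-p\ge 2$, so $n\le p-1$. They also give $2\nu\ge 4-p$, so $\kappa\ge1$. Thus \eqref{eq:bounds} holds, and the proof applies unchanged. The results of \cite{BLL} and \cite{CG26} in these weights concern the opposite region, where $v_p(\cL)$ is very negative.
\end{remark}

\end{document}
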